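\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dto}{\dashrightarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
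\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title{The Centers of a Weak Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which signed counts of the birational types of the
centers in a weak factorization depend only on the birational map
being factored. The resulting invariant refines that of Lin and
Shinder, and is strictly finer on the complex Cremona groups of rank
at least $7$.
\end{abstract}
\maketitle

Let $\phi:X\dto X'$ be a birational map between smooth complete
varieties of dimension $n\ge2$ over a perfect field $k$. A {\it weak
factorization} of $\phi$ writes it as a composite
$X=X_0\dto X_1\dto\dotsm\dto X_r=X'$, where each step is a blow-up or a
blow-down of smooth complete varieties with smooth irreducible center
$C_i$ of codimension $c_i\ge2$. Such factorizations exist in
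characteristic zero \cite{AKMW,W}, but they are far from unique.
We ask how much of the list of centers is determined by $\phi$.

\begin{defn}\label{def:sigma}
Write $\Z[\Bir_d]$ for the free abelian group on the birational types
of $d$-dimensional varieties over $k$. Given a weak factorization
$\cF$, put $\epsilon_i=1$ if $X_i$ is a blow-up of $X_{i-1}$, and
$\epsilon_i=-1$ otherwise. We set
\begin{align*}
z(\cF)&=\sum_i\epsilon_i\,[C_i]\ \in\ \bigoplus_{d\le n-2}\Z[\Bir_d],\\
\sigma(\cF)&=\sum_i\epsilon_i\,[C_i\times\bP^{c_i-2}]\ \in\ \Z[\Bir_{n-2}].
\end{align*}
Thus $\sigma(\cF)=\pi(z(\cF))$, where $\pi[Z]=[Z\times\bP^{n-2-\dim Z}]$.
\end{defn}

Hassett and Lai \cite{HL} raised the question of the uniqueness of the
centers for parametrizations of a rational variety. Lin, Shinder and
Zimmermann \cite[Question 1.1]{LSZ} compared the centers of a
birational automorphism up to stable birational equivalence. Lin and
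Shinder \cite[Prop.\,2.3]{LS} then showed that
\[
c(\phi)=\sum_i\epsilon_i\,[C_i\times\bP^{c_i-1}]\in\Z[\Bir_{n-1}]
\]
depends only on $\phi$, because it counts the exceptional divisors of
$\phi^{-1}$ and of $\phi$. We have $c(\phi)=\sigma(\cF)\cdot[\bP^1]$, but
the factor $\bP^1$ cannot be cancelled, since there are stably
rational varieties which are not rational \cite{BCSS}.

In Section \ref{sec:base} we attach to every divisor $E$ which is
exceptional over $X$ a birational type $b_X(E)$ of dimension $n-2$, and
show that smooth blow-ups of $X$ do not change it until $E$ is
extracted. In Section \ref{sec:count} we deduce the following complete
answer for signed counts (see Theorems \ref{thm:invariance} and
\ref{thm:sharp}).

\begin{thm}\label{thm:intro-1}
Over any perfect field, $\sigma(\phi)=\sigma(\cF)$ is independent of the
weak factorization $\cF$ of $\phi$. The same holds for the partial sum
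over the steps with any one given exceptional divisor.

If $k$ is algebraically closed of characteristic zero, nothing more is
true of $z(\cF)$: every element of $\pi^{-1}(\sigma(\phi))$ equals
$z(\cF)$ for some weak factorization $\cF$ of $\phi$.
\end{thm}

In characteristic zero, the first sentence can also be reached by
combining the Grothendieck group version of $c$ in \cite{LS} with
Burke's involution on the graded Grothendieck ring \cite{Bu}. That
route rests on the weak factorization theorem, and does not treat
the divisors one at a time.

Section \ref{sec:boundary} expresses $\sigma$ in terms of normal
crossings compactifications, and shows that it vanishes on {\it
regularizable} maps, those conjugate to an automorphism of a possibly
incomplete variety. In Section \ref{sec:cremona} we show that $\sigma$
gives homomorphisms on the Cremona group $\Cr_n(\C)=\Bir(\bP^n_\C)$
which do not factor through $c$ (see Theorem \ref{thm:cremona}):

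\begin{thm}\label{thm:intro-2}
For every $n\ge7$, the image under $\sigma$ of the kernel of
$c:\Cr_n(\C)\to\Z[\Bir_{n-1}]$ is a free abelian group of infinite rank.
\end{thm}

The genus one curves needed for this are constructed in Appendix
\ref{app:curves}. We do not decide whether $\sigma$ is finer than $c$
on $\Cr_5(\C)$ or $\Cr_6(\C)$. In positive characteristic, we define
$\sigma$ only for maps which have a weak factorization.

\section{The base of an exceptional divisor.}\label{sec:base}

Fix a function field $K$ of transcendence degree $n$ over $k$. A {\it
model} is a smooth complete variety with function field $K$. A {\it
divisor} $E$ of $K$ is a discrete valuation $\nu$ of $K/k$ whose
valuation ring $V$ is the local ring of a prime divisor on some normal
variety with function field $K$. We fix $E$ throughout this section.

By a {\it germ} we mean a regular local ring $R$, essentially of finite
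type over $k$, which has fraction field $K$ and is dominated by $V$.
Since $k$ is perfect, every germ is a local ring of a smooth variety.
The only germ of dimension one is $V$ itself.

Let $R$ be a germ, and $\p$ a prime of height at least $2$ such that
$R/\p$ is regular. The {\it transform of $R$ along $\p$} is the local
ring $R'$ of the blow-up of $\p$ at the center of $\nu$. It is a germ,
and is a localization of $R[\p/x]$ for any $x\in\p$ of minimal value.
When $\p$ is the maximal ideal, $R'$ is the {\it quadratic transform}
of $R$.

If $\omega_R$ and $\omega_V$ generate $\Omega^n_{R/k}$ and
$\Omega^n_{V/k}$, then $\omega_R/\omega_V$ lies in $V$. Its value
$a(R)\ge0$ is the {\it discrepancy} of $E$ over $R$.

\begin{lem}\label{lem:basic}
Let $R'$ be the transform of a germ $R$ along $\p$. Then $a(R')<a(R)$.
If $R'=V$, then $\p$ is the maximal ideal of $R$.
\end{lem}

\begin{proof}
Write $\p R'=xR'$, and let $h$ be the height of $\p$. Up to a unit,
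$\omega_R=x^{h-1}\omega_{R'}$. As $h\ge2$ and $\nu(x)>0$, the first
assertion follows. The ideal $xR'$ is a prime of height one which
contracts to $\p$. If $R'=V$ it is the maximal ideal of $V$, and so it
contracts to the maximal ideal of $R$.
\end{proof}

By Lemma \ref{lem:basic}, the successive quadratic transforms of a germ
$R\ne V$ form a finite chain
\[
R=R_0\subsetneq R_1\subsetneq\dotsm\subsetneq R_s\subsetneq R_{s+1}=V.
\]
This is a classical fact of Zariski and Abhyankar; see \cite{Ab} and
\cite[Lemma 2.45]{KM}.

\begin{defn}\label{def:base}
Let $R_s$ have dimension $d\ge2$ and residue field $\kappa$. The {\it
base} $b(R)\in\Z[\Bir_{n-2}]$ is the birational type of the field
$\kappa(t_1,\dots,t_{d-2})$. We set $b(V)=0$. If $X$ is a model, and $R$
is its local ring at the center of $\nu$, we write $b_X(E)$ for $b(R)$.
\end{defn}

The residue field of $V$ is $\kappa(t_1,\dots,t_{d-1})$. So if $E$ is
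exceptional over $X$, its birational type is $b_X(E)\cdot[\bP^1]$.
By construction, $b(R)=b(R_1)$ unless $R_1=V$. The point of this
section is that the same is true for all transforms.

\begin{prop}\label{prop:base}
Let $R'$ be the transform of a germ $R$ along $\p$. If $R'\ne V$, then
$b(R')=b(R)$.
\end{prop}

\begin{proof}
We use induction on $a(R)$. Let $R$ have maximal ideal $\m$, residue
field $\kappa$ and quadratic transform $R_1$. We may assume $\p\ne\m$.
Choose regular parameters with
\[
\p=(x_1,\dots,x_h),\qquad \m=(x_1,\dots,x_d),\qquad 2\le h<d,
\]
where $x_1$ has minimal value among $x_1,\dots,x_h$. Let $y$ be one of
$x_1,\dots,x_d$ of minimal value.

The ring $R'$ is a localization of $R[x_2/x_1,\dots,x_h/x_1]$, and
\[
\q=\m R'=(x_1,x_{h+1},\dots,x_d).
\]
The quotient $R'/\q$ is a localization of a polynomial ring in $h-1$
variables over $\kappa$. So $\q$ is a prime of height $d-h+1\ge2$ with
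regular quotient. Let $R''$ be the transform of $R'$ along $\q$. It is
the local ring, at the center of $\nu$, of the blow-up of the product
$\p\m$.

We can also obtain $R''$ by blowing up $\m$ first. We have
$\p R_1=y\,\p_1$, where $\p_1=(x_1/y,\dots,x_h/y)$. If $\nu(x_1)=\nu(y)$,
then $\p_1$ is the unit ideal and $R''=R_1$. Otherwise $\p_1$ is a prime
of height $h$ with regular quotient, and $R''$ is the transform of $R_1$
along $\p_1$.

Suppose first that $R''\ne V$, so that $R_1\ne V$. Both $R'$ and $R_1$
have smaller discrepancy than $R$. By induction,
\[
b(R')=b(R'')=b(R_1)=b(R).
\]

Now suppose that $R''=V$. By Lemma \ref{lem:basic}, $\q$ is the maximal
ideal of $R'$. Thus $R'$ has dimension $d-h+1$, its residue field is
purely transcendental of degree $h-1$ over $\kappa$, and its quadratic
transform is $V$. Hence $b(R')$ is the type of a purely transcendental
extension of $\kappa$ of degree
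\[
(h-1)+(d-h-1)=d-2.
\]
Moreover $\nu$ is the order of vanishing on $R'$, so
$x_1,x_{h+1},\dots,x_d$ have equal values. Therefore
$\nu(x_1)=\nu(y)$, and $R_1=R''=V$. It follows that $b(R)$ is also the
type of $\kappa(t_1,\dots,t_{d-2})$.
\end{proof}

\begin{rem}\label{rem:nonruled}
In the last case of the proof we have $d\ge3$, so $b(R)$ is ruled. When
$b(R)$ is not ruled, the same induction therefore shows that the
two-dimensional ring $R_s\subset K$ is itself unchanged on replacing
$R$ by $R'$.
\end{rem}

\section{Counting centers.}\label{sec:count}

We use a birational map to identify the function fields of its source
and target. Then all varieties in a weak factorization are models of
$K$, and the exceptional divisor $E_i$ of the $i$th step is a divisor
of $K$. The same divisor may occur at several steps.

\begin{lem}\label{lem:one-step}
Let $Y$ be the blow-up of a model $X$ along a smooth irreducible center
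$C$ of codimension $c\ge2$, with exceptional divisor $E_0$. Then
\[
b_X(E)-b_Y(E)=
\begin{cases}
[C\times\bP^{c-2}]&\text{if }E=E_0,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
Let $R$ and $R'$ be the local rings of $X$ and $Y$ at the centers of
$E$. If $E=E_0$, then $R=\cO_{X,C}$ and $R'=V$ is its quadratic
transform, so the formula is Definition \ref{def:base}. If the center of
$E$ on $X$ does not lie in $C$, then $R'=R$. In the remaining case $R'$
is the transform of $R$ along the ideal of $C$, and the center of $E$ on
$Y$ is a proper subvariety of $E_0$. Then $R'\ne V$, and Proposition
\ref{prop:base} applies.
\end{proof}

\begin{thm}\label{thm:invariance}
Let $\cF$ be a weak factorization of $\phi:X\dto X'$ over a perfect
field. For every divisor $E$ of $K$,
\[
\sum_{i\,:\,E_i=E}\epsilon_i\,[C_i\times\bP^{c_i-2}]=b_X(E)-b_{X'}(E).
\]
In particular, the right side is zero for all but finitely many $E$, and
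\[
\sigma(\cF)=\sum_E\bigl(b_X(E)-b_{X'}(E)\bigr)
\]
depends only on $\phi$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:one-step}, $b_{X_{i-1}}(E)-b_{X_i}(E)$ equals
$\epsilon_i[C_i\times\bP^{c_i-2}]$ if $E=E_i$, and is zero otherwise.
Sum over $i$, and then over $E$.
\end{proof}

From now on we write $\sigma(\phi)$ for this element. Concatenating
factorizations shows that $\sigma(\psi\phi)=\sigma(\psi)+\sigma(\phi)$. In
characteristic zero we obtain a homomorphism
$\sigma:\Bir(X)\to\Z[\Bir_{n-2}]$, which does not depend on the model $X$.

\begin{cor}\label{cor:towers}
Suppose that a morphism of models is written in two ways as a composite
of blow-ups along smooth irreducible centers of codimension at least
$2$. Let $C$ and $C'$, of codimensions $c$ and $c'$, be the centers
which create a given exceptional divisor. Then $C\times\bP^{c-2}$ is
birational to $C'\times\bP^{c'-2}$.
\end{cor}

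\begin{proof}
For either factorization, the first sum in Theorem
\ref{thm:invariance} has a single term.
\end{proof}

A divisor can contribute to $\sigma(\phi)$ even though it lies on
neither $X$ nor $X'$.

\begin{ex}\label{ex:forced}
Let $Z$ and $Z'$ be smooth projective varieties which are not
birational, but admit a birational map $Z\times\bP^1\dto Z'\times\bP^1$.
Choose a birational map from the blow-up of $\bP^2$ at a point $p$ to
$\bP^1\times\bP^1$ taking the exceptional curve to $\bP^1\times\{0\}$.
We get
\[
X=Z\times\bP^2\dto(Z\times\bP^1)\times\bP^1\dto
(Z'\times\bP^1)\times\bP^1\dto Z'\times\bP^2=X'.
\]
The blow-ups of $Z\times\{p\}$ and $Z'\times\{p\}$ extract the same divisor
$E$, and $b_X(E)-b_{X'}(E)=[Z]-[Z']$. Thus $E$ occurs in every weak
factorization of this map.
\end{ex}

We now show that Theorem \ref{thm:invariance} is the only restriction
on $z(\cF)$.

\begin{thm}\label{thm:sharp}
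Let $k$ be algebraically closed of characteristic zero, and
$\phi:X\dto X'$ a birational map of smooth complete varieties of
dimension $n$. As $\cF$ ranges over the weak factorizations of $\phi$,
$z(\cF)$ ranges over all of $\pi^{-1}(\sigma(\phi))$.
\end{thm}

\begin{proof}
A weak factorization exists by \cite{AKMW,W}. The kernel of $\pi$ is
generated by the elements $[Z]-[Z\times\bP^1]$ with $d=\dim Z\le n-3$.
Since factorizations can be reversed and concatenated, it is enough to
realize each of these by a factorization of the identity of $X$.

Blow up a point of $X$, and let $A_0$ be a hyperplane in the
exceptional $\bP^{n-1}$. As $d+1\le n-2$, the variety $Z$ is birational
to a hypersurface $B_0$ in a linear subspace $\bP^{d+1}\subseteq A_0$.
Take an embedded resolution of $B_0$ in $A_0$ by smooth blow-ups, and
blow up the same centers in the ambient variety. We arrive at a model
$Y$ containing smooth subvarieties $B\subsetneq A$, where $A$ has
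codimension $2$ and $B$ is birational to $Z$.

Let $A'\subset\Bl_BY$ be the strict transform of $A$, and let
$B'\subset\Bl_AY$ be the preimage of $B$, a $\bP^1$-bundle over $B$. As in
the proof of Proposition \ref{prop:base},
\[
\Bl_{A'}\Bl_BY=\Bl_{B'}\Bl_AY,
\]
both sides being the blow-up of the product of the ideals of $A$ and
$B$. This gives a factorization of the identity of $Y$ with count
\[
[B]+[A']-[B']-[A]=[Z]-[Z\times\bP^1].
\]
The steps from $X$ to $Y$ and back contribute nothing to the count.
\end{proof}

\begin{rem}
Let $f$ be a function from birational types of dimension at most $n-2$
to an abelian group. Under the hypotheses of Theorem \ref{thm:sharp},
$\sum\epsilon_if(C_i)$ is independent of the factorization of $\phi$ if
and only if $f(Z)=f(Z\times\bP^1)$ whenever $\dim Z\le n-3$. No condition
is imposed on the values of $f$ in dimension $n-2$.
\end{rem}

\section{Normal crossings boundaries.}\label{sec:boundary}

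In this section $k$ has characteristic zero. We use the weak
factorization theorem in the following form, taken from
\cite[Thm.\,0.3.1]{AKMW}; see also \cite{W}.

\begin{thm}\label{thm:WF}
Let $\phi:X\dto X'$ be a birational map of smooth complete varieties which
is an isomorphism on an open set $U$. Then $\phi$ has a weak
factorization with centers disjoint from $U$, in which each $X_i$ has a
birational morphism to $X$ or to $X'$ compatible with $\phi$.

If $X\setminus U$ and $X'\setminus U$ are simple normal crossings divisors,
we can arrange that each $X_i\setminus U$ is one too, and has normal
crossings with the center blown up in $X_i$.
\end{thm}

Let $D=\bigcup D_i$ be a simple normal crossings divisor on a model $X$.
Its {\it strata} are the irreducible components of the intersections of
the $D_i$. We put
\[
e(X,D)=\sum_{r\ge2}\ \sum_{Z}\ (-1)^r\,[Z\times\bP^{r-2}],
\]
where $Z$ runs over the strata of codimension $r$ in $X$. This is modeled
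on the boundary map of Kontsevich and Tschinkel \cite{KT}, which uses
all the strata and takes values in dimension $n-1$.

\begin{prop}\label{prop:boundary}
Let $D\subset X$ and $D'\subset X'$ be simple normal crossings divisors.
If $\phi:X\dto X'$ restricts to an isomorphism
$X\setminus D\cong X'\setminus D'$, then
\[
\sigma(\phi)=e(X',D')-e(X,D).
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:WF}, we may assume that $X'$ is the blow-up of a
center $C\subset D$ of codimension $c$, having normal crossings with $D$.
Let $I\ne\emptyset$ be the set of $i$ with $C\subset D_i$. For a set $L$
of indices disjoint from $I$, put $C_L=C\cap\bigcap_{i\in L}D_i$, and let
$\gamma_L$ be the sum of the types of the components of
$C_L\times\bP^{c+|L|-2}$.

For $J\subseteq I$, the exceptional divisor meets the strict transforms
of the $D_i$, $i\in J\cup L$, in a $\bP^{c-1-|J|}$-bundle over $C_L$. If
$|J|<c$ and $J\cup L\neq\emptyset$, this contributes
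$(-1)^{1+|J|+|L|}\gamma_L$ to $e(X',D')$. The other strata of $D'$ are
birational to the strata of $D$ not contained in $C$.

There are strata of $D$ inside $C$ only when $|I|=c$, and then they are
the components of the $C_L$. Their removal changes $e$ by
$(-1)^{1+c+|L|}\gamma_L$, which supplies the missing terms with $|J|=c$.
In all cases, therefore,
\[
e(X',D')-e(X,D)=\gamma_\emptyset+
\sum_L\sum_{J\subseteq I}(-1)^{1+|J|+|L|}\gamma_L .
\]
The inner sums vanish because $I$ is nonempty, and
$\gamma_\emptyset=[C\times\bP^{c-2}]$.
\end{proof}

\begin{cor}\label{cor:regularizable}
If $g\in\Bir(X)$ is regularizable, then $\sigma(g)=0$.
\end{cor}

\begin{proof}
We may assume that $g$ is an automorphism of a variety, and hence of its
smooth locus $U$. Compactify $U$ to a model $Y$ with simple normal
crossings boundary $D$. Then $\sigma(g)=e(Y,D)-e(Y,D)$.
\end{proof}

\section{Cremona groups.}\label{sec:cremona}

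We now work over $\C$, and put $F=\C(t)$.

\begin{thm}\label{thm:cremona}
Let $n\ge7$. There are elements $g_3,g_4,\dotsc$ of $\Cr_n(\C)$ such that
$c(g_e)=0$ for all $e$, while the $\sigma(g_e)$ are linearly independent.
In particular, no $g_e$ is a product of regularizable elements.
\end{thm}

Following Lin and Shinder \cite{LS,LS2}, we start from a Cremona
transformation over a function field whose centers are curves of genus
one. We multiply it once by a rational variety, and once by a variety
which is only stably rational, and compare the two results. Three
known facts are needed.

\begin{prop}\label{prop:inputs}
Let $L$ be a field of characteristic zero.
\begin{enumerate}
\item[(a)] {\rm(\cite[Sec.\,3.2 and Thm.\,3.7]{LS})} Let
$C\subset\bP^4_L$ be a smooth curve of genus one, embedded by a completelinear system of degree $5$, and $Q$ a smooth quadric containing $C$.
Then $\Bl_CQ\cong\Bl_{C'}\bP^3_L$, where $C'\cong\Pic^2_C$.
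\item[(b)] {\rm(\cite[Thm.\,1]{BCSS}, \cite{SB})} Let $P\in L[x]$ be an
irreducible cubic whose discriminant $\delta$ is not a square, and $S$ a
smooth projective model of $y^2-\delta z^2=P(x)$. Then $S$ is not
rational over $L$, but $S\times\bP^2$ is.
\item[(c)] {\rm(\cite[Thm.\,1]{KT})} If two smooth proper families over a
smooth connected curve over $L$ have birational generic fibers, then
their fibers over any closed point are birational.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:link}
Let $C$ be a smooth projective curve of genus one over $F$ with a divisor
of degree $5$, and $C'=\Pic^2_C$. There is $\phi\in\Bir(\bP^3_F)$ with
$\sigma(\phi)=[C]-[C']$ over $F$.
\end{lem}

\begin{proof}
The curve $C\subset\bP^4_F$ is cut out by quadrics, so a general quadric
$Q$ containing it is smooth. By Tsen's theorem, $Q$ has an $F$-point.
Projection from it blows up a point and then blows down a divisor to a
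smooth conic, which is $\bP^1_F$ by Tsen's theorem again. So the
projection has $\sigma=0$. Compose its inverse with the map
$Q\dto\bP^3_F$ of Proposition \ref{prop:inputs}(a).
\end{proof}

\begin{lem}\label{lem:specialize}
Let $T$ and $B$ be smooth, projective, geometrically integral varieties
over a field $L$ of characteristic zero. If $B$ has an $L$-point and $T$
is rational over $L(B)$, then $T$ is rational over $L$.
\end{lem}

\begin{proof}
Near the point, choose smooth subvarieties
$B=B_m\supset\dots\supset B_0=\Spec L$ with $\dim B_i=i$. The local ring
of $B_i$ along $B_{i-1}$ is the local ring of a closed point on a smooth
curve over a subfield of $L(B_i)$. Applying Proposition
\ref{prop:inputs}(c) to constant families, we see that rationality of $T$
over $L(B_i)$ implies rationality over $L(B_{i-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cremona}]
Fix $e\ge3$. Let $C$ and $C'$ be the curves attached to $e$ in Appendix
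\ref{app:curves}, and let $\phi$ be as in Lemma \ref{lem:link}. Regard
$\phi$ as a birational automorphism of $\bP^3\times\bP^1$ over $\bP^1$. By
Theorem \ref{thm:WF}, it has a weak factorization $\cF$ in which all the
varieties map to $\bP^1$. Choose a finite set $\Sigma\subset\bP^1$ outside
of which these varieties and all the centers are smooth over $\bP^1$.
A center which does not dominate $\bP^1$ lies over a point of $\Sigma$.

Let $S$ be the surface of Proposition \ref{prop:inputs}(b) for
$P=x^3+x+t$, and let $\cS\to\bP^1$ be a smooth projective threefold with
generic fiber $S$. Compose this map with a general automorphism of
$\bP^1$, and change $S$ accordingly. Then $\cS$ is smooth over $\Sigma$, and
its fibers there are rational surfaces.

As $F$ is algebraically closed in $F(C)$ and $F(C')$, the surface $S$ is
irrational over both fields, while $S\times\bP^2$ is rational over both.
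Put $\ell=0$ if $S\times\bP^1$ is rational over both, and $\ell=1$
otherwise. Put
\[
T=S\times\bP^\ell,\qquad T_0=\bP^{\ell+2}.
\]
After interchanging $C$ and $C'$ and inverting $\phi$ if necessary, $T$ is
irrational over $F(C)$, and $T\times\bP^1$ is rational over both $F(C)$
and $F(C')$.

Let $m=n-6-\ell\ge0$, and let $\cB\to\bP^1$ be the family of relative
dimension $m$ in Appendix \ref{app:curves}, with generic fiber $B$. We
choose the coordinate on its base so that $\cB$ is smooth over $\Sigma$
and over the critical values of $\cS$. The varieties
\[
\cW=(\cB\times_{\bP^1}\cS)\times\bP^\ell,\qquad
\cW_0=\cB\times\bP^{\ell+2}
\]
are then smooth. They are flat over $\bP^1$ and smooth over $\Sigma$, and
their fibers over each point of $\Sigma$ are birational to each other.

Now $\bP^3\times\cW$ and $\bP^3\times\cW_0$ are rational of dimension $n$,
because $\cB$ is rational and $\bP^3\times S$ is rational over $F$. Let
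$\psi$ and $\psi_0$ be the base changes of $\phi$ to these two varieties.
After conjugating them into $\Cr_n(\C)$, we put $g_e=\psi\psi_0^{-1}$.

The base change of $\cF$ to $\cW$ is a weak factorization of $\psi$.
Indeed, blowing up commutes with flat base change, and the fiber products
involved are smooth because, over each point of $\bP^1$, one of the two
factors is smooth over the base. The same holds for $\cW_0$ and $\psi_0$.
A center lying over a point of $\Sigma$ contributes equally to
$\sigma(\psi)$ and $\sigma(\psi_0)$. The other centers give a weak
factorization of $\phi$ over $F$, so by Theorem \ref{thm:invariance} their
total over $F$ is $[C]-[C']$. Writing $M=F(C\times B)$ and
$M'=F(C'\times B)$, we conclude that
\begin{equation}\label{eq:sigma-g}
\sigma(g_e)=[M(T)]-[M(T_0)]-[M'(T)]+[M'(T_0)].
\end{equation}
Here all four fields are regarded as function fields over $\C$. Since
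$T\times\bP^1$ is rational over $M$ and $M'$, we get
$c(g_e)=\sigma(g_e)\cdot[\bP^1]=0$.

By Lemma \ref{lem:curves}, $M$ and $M'$ are not uniruled. As $T$ and $T_0$
are geometrically rational, $M$ and $M'$ are the function fields of the
maximal rationally connected quotients of the corresponding terms of
\eqref{eq:sigma-g}. Birational maps preserve these quotients
\cite[IV.5]{Ko}. By Lemma \ref{lem:curves} again, $[M(T)]$ therefore
differs from the last two terms, and from all the terms obtained from
other values of $e$.

An isomorphism $M(T)\cong M(T_0)$ would preserve the subfield $M$, and so
make $T$ rational over $M$. By Lemma \ref{lem:specialize}, $T$ would then
be rational over $F(C)$, which it is not. Hence $[M(T)]$ has coefficient
$1$ in $\sigma(g_e)$, and coefficient $0$ in $\sigma(g_{e'})$ for
$e'\ne e$. This proves the linear independence. The last assertion
follows from Corollary \ref{cor:regularizable}.
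\end{proof}

\begin{rem}
Stably birational complex varieties of the same dimension $d\le2$ are
birational. So over $\C$ the invariants $\sigma$ and $c$ determine each
other for $n\le4$. To separate them for $n=5$, one would need two
threefolds which are not birational, but become so after multiplication
by a single $\bP^1$.
\end{rem}

\appendix
\section{Some curves of genus one}\label{app:curves}

Here we construct the varieties $C$, $C'$ and $B$ over $F=\C(t)$ used in
Section \ref{sec:cremona}. For the facts about elliptic surfaces, see
\cite[Ch.\,V]{CD}.

Fix $e\ge3$. Let $J$ be the elliptic curve $y^2=x^3+\alpha(t)x+\beta(t)$,
where $\alpha$ and $\beta$ are general polynomials of degrees $4e$ and $6e$.
Its $j$-invariant is a rational function of degree $12e$ whose zeros are
those of $\alpha$. No nontrivial automorphism of $\bP^1$ preserves a
general set of $4e$ points, so none preserves $j$.

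The minimal elliptic surface of $J$ has $p_g=e-1>0$. Its Brauer group,
which is the Tate--Shafarevich group of $J$, therefore contains $\Q/\Z$.
Let $C$ be a torsor of order $5$ in this group. It has a divisor of
degree $5$, because the Brauer group of $F$ is zero. The torsor
$C'=\Pic^2_C$ represents twice the class of $C$. The minimal elliptic
surfaces of $C$ and $C'$ have no multiple fibers, and their canonical
bundles are pulled back from $\cO_{\bP^1}(e-2)$.

For $m\ge1$, let $\cB\to\bP^1$ be the total space of a general pencil of
hypersurfaces of degree $m+3$ in $\bP^{m+1}$. It is smooth and rational,
and its smooth fibers have ample canonical bundle. Any base point of
the pencil gives an $F$-point of the generic fiber $B$. For $m=0$, we
take $\cB=\bP^1$ and $B=\Spec F$.

\begin{lem}\label{lem:curves}
As function fields over $\C$, the fields $M=F(C\times B)$ and
$M'=F(C'\times B)$ are not uniruled and are not isomorphic. Each of them
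determines $e$.
\end{lem}

\begin{proof}
Recall that a general member $\Gamma$ of a covering family of curves of
geometric genus $g$, on a smooth projective variety $Y$, satisfies
$K_Y\cdot\Gamma\le2g-2$.

Let $\cE$ be the minimal elliptic surface of $C$. Consider a curve of
geometric genus at most one through a very general point of
$\cE\times_{\bP^1}\cB$. Since $e-2>0$, its image in $\cE$ lies in a fiber
$\cE_t$. Its image in $\cB_t$ is then a point $p$. Thus the curve is
$\cE_t\times\{p\}$, which has genus one. It follows that $M$ is not
uniruled, and that its subfield $F(B)$ is intrinsic. So are the invariant
$j\in F(B)$ of the curve $C_{F(B)}$, and the algebraic closure $F$ of
$\C(j)$ in $F(B)$. In particular, $M$ determines $12e=[F:\C(j)]$. The same
reasoning applies to $M'$.

An isomorphism $M\cong M'$ would therefore preserve $F(B)$ and $F$, and fix
$j$. By the choice of $\alpha$, it would be the identity on $F$. Since $C$
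and $C'$ are defined over $F$, they would become isomorphic as curves over
$F(B)$. The only automorphisms of $J$ are $\pm1$, so the class $\xi$ of
$C$ over $F(B)$ would satisfy $2\xi=\pm\xi$. As $5\xi=0$, this forces
$\xi=0$. We would then have a rational map $B\dto C$, and the
Lang--Nishimura lemma would give an $F$-point of $C$. This contradicts
the choice of $C$.
\end{proof}

\end{document}
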